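\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\Fd}{\mathfrak D}
\newcommand{\Fn}{\mathfrak N}
\newcommand{\rmd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\sf A Convergent Path Integral for the Physical Inner Product\\ of Vacuum Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sf In \cite{Han} the physical inner product of loop quantum gravity (LQG) was written as a formal path integral. That derivation uses four scalar reference fields, assumes that the integral is finite, reaches the vacuum theory only by an approximation, and leaves the null space undetermined. We prove the corresponding statement for four-dimensional Lorentzian gravity without matter. The path integral is realized as the spin-foam sum generated by an explicit symmetric, graph-changing Hamiltonian constraint of the special-loop type.

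The first part concerns the spectrum of this constraint. We show that it is purely absolutely continuous and contains an interval around zero. This holds for every Immirzi parameter, every valence $n\geq4$ and all spins, with no cutoff on the number of loops.

In the second part we show that the integral over the lapse converges for every sufficiently small non-zero cosmological constant. The limit is a rigging map, and its null space is exactly the range of the constraints. For vanishing cosmological constant the regulated integrals stay bounded, and each of their limit points is a rigging map with this null space. We do not prove that the spin-foam sum equals the continuum Holst integral.}
\end{abstract}

\tableofcontents

\section{Introduction}

In a generally covariant theory the path integral should send kinematical states to solutions of the constraints and supply the inner product between these solutions. In the language of refined algebraic quantization (RAQ) \cite{RAQ}, it should be a rigging map. For one constraint $\hat C$ this amounts to $\int\rmd N\,e^{-iN\hat C}=2\pi\delta(\hat C)$. The integral diverges if zero is an eigenvalue of $\hat C$, and it vanishes if zero lies in a spectral gap. Whether a path integral defines an inner product therefore depends on the spectrum of the constraint, and formal manipulations of the measure cannot settle it.

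LQG is a framework in which this problem can be posed precisely, because Hamiltonian constraint operators exist \cite{QSD,LS,AALM,ALM}. Expanding their exponential produces a sum over spin foams \cite{RR}. Such a sum is known to give the physical inner product in three dimensions \cite{NP}, and it has been studied in detail in cosmological models \cite{ACH}. In four dimensions the relation between the covariant and canonical theories remains unsettled \cite{TG}.

Starting from the canonical measure of \cite{EHT}, Han \cite{Han} obtained a Holst path integral, and a Plebanski-Holst version of it, which formally define a rigging map for LQG. He proposed them as the basis for a spin-foam model with a canonical interpretation. Two questions are left open by that work.

\begin{enumerate}
\item Is the path integral finite and non-zero, in particular without matter? In \cite{Han} finiteness is a hypothesis. The constraints are Abelianized by means of four scalar fields and assumed to become commuting self-adjoint operators. The vacuum formula then follows by neglecting the scalar coupling.

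\item Which states have zero physical norm? Without this information the physical Hilbert space is not identified, and one cannot tell whether the path integral misses solutions.
\end{enumerate}

The literature contains partial answers. Thiemann's non-symmetric constraint has explicit solutions, and the master constraint defines a physical Hilbert space abstractly by a direct integral decomposition \cite{QSD}. The latter is related to group averaging under spectral hypotheses \cite{HT}. Kisielowski and Lewandowski \cite{KL} derived a spin-foam expansion from the operators of \cite{AALM,ALM}. Their derivation is formal, and they added a scalar field because it was unknown whether the vacuum constraint has continuous spectrum at zero. Self-adjointness and spectral results for a special-loop operator were obtained on a small invariant subspace generated by one simple graph \cite{ZLM}, and particular eigenstates of a graph-changing constraint were found in \cite{Guedes}. A rigging map has been derived from an assumed continuum limit of spin foams, without reference to a constraint operator \cite{BCMR}. The physical Hilbert space of the vacuum theory is still described as out of reach in \cite{AZ}.

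Our answer to the first question is positive for the constraint operator defined in section \ref{sec:op}. We prove that
\begin{equation}\label{main}
\begin{split}
\langle\eta_\omega(f')|\eta_\omega(f)\rangle_{Phys}&=\lim_{\eps\to0}\frac{\cz_\eps(f,f')}{\cz_\eps(\omega,\omega)},\\
\cz_\eps(f,f')&=\int\prod_v\frac{\rmd N_v}{2\pi}\,e^{-\eps|N_v|}\sum_{\text{foams }\sigma}\langle f|\ca_\sigma(N)|f'\rangle
\end{split}
\end{equation}
is a physical inner product for every sufficiently small cosmological constant $\Lambda\neq0$. The sum over foams converges absolutely, and the numerator and denominator converge separately. For $\Lambda=0$ the same holds along subsequences. No reference matter is present and no spectral hypothesis is made. To our knowledge, convergence of the lapse integral to a non-zero inner product had not been proved for any graph-changing constraint of four-dimensional vacuum LQG.

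The answer to the second question is that the null space is as small as it can be: a state is null if and only if it lies in the range of the constraints. It follows that every solution of the constraint equations is a weak limit of solutions produced by (\ref{main}).

The mechanism is as follows. The states generated at a vertex form a tree. If the curvature is regularized in the spin-1 representation, the constraint can add a loop without changing the spins seen at the vertex, and the amplitude for this is a \emph{positive} operator proportional to $|J_I\times J_J|^2$. This positivity controls the resolvent up to the real axis.

Several tools come from elsewhere. That a descendant of the same type as its parent leads to absolutely continuous spectrum is known for scalar operators on trees with finitely many types \cite{KLW}. Our recursion relation is a matrix Dyson equation \cite{HRS}, and we use the polar decomposition and the saturated self-energy operator of \cite{AEK}. The regularity theorems of these papers do not apply here, since we have infinitely many types, matrices of unbounded size, and only short-range couplings between types.

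The article is arranged in the following way.

In section \ref{sec:op} we define the constraint and compute its elementary amplitudes.

In section \ref{sec:spec} we analyze its resolvent and its spectrum.

In section \ref{sec:RAQ} we construct the spin-foam sum and prove the main result, Theorem \ref{thm:main}. Its limitations are discussed in section \ref{sec:concl}.

\section{The Hamiltonian constraint and its elementary amplitudes}\label{sec:op}

\subsection{The Hilbert space and the constraint operator}

In Ashtekar-Barbero variables with Immirzi parameter $\gamma$, the Lorentzian vacuum constraint multiplied by $\sqrt q$ reads
\begin{equation}\label{classical}
\eps_{ijk}E^a_iE^b_jF^k_{ab}+(1+\gamma^2)\,qR-2\gamma^2\Lambda\,q=0 .
\end{equation}
Here $q$ is the determinant of the spatial metric and $R$ is its scalar curvature. We quantize (\ref{classical}) on the vertex Hilbert space \cite{LS} by the method of \cite{AALM,ALM}, with the choices specified below.

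A \emph{seed} is a finite graph $\Gamma$ with fixed non-zero spins, with no closed edges and no graph symmetries. We require every vertex to have valence at least four and pairwise linearly independent edge tangents. At a vertex $v$ with edges $e_1,\dots,e_n$, a \emph{wedge} is a pair $I<J$. The constraint attaches special loops to wedges. Such a loop leaves $v$ tangentially to $e_I$, returns tangentially to $e_J$, and meets the graph nowhere else.

We route the loops as in \cite{ALM}, with one change: the $\ell$-th loop attached at $v$ has order of tangency $\ell$ to both edges. In \cite{ALM} the order is counted for each edge separately. With our convention the diffeomorphism class of the graph is labelled by an \emph{ordered} list of wedges at each vertex. All loops carry spin 1. The gauge-invariant states on these graphs span a Hilbert space $\ch_\Gamma=\bigotimes_v\ch_v$. Since $\Gamma$ has no symmetries, $\ch_\Gamma$ is also a subspace of the diffeomorphism-invariant Hilbert space.

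Fix a vertex. Let $J_I$ be the total angular momentum of all half-edges leaving it in the direction of $e_I$, and let $V_j$ be the spin-$j$ representation. For $x=(j_1,\dots,j_n)$ put
\begin{equation}
\ci_x=\mathrm{Inv}(V_{j_1}\otimes\dots\otimes V_{j_n}),\qquad |x|=\sum_Ij_I,\qquad d_x=\prod_I(2j_I+1).
\end{equation}
We call $x$ a \emph{type} if $x\neq0$ and $\ci_x\neq0$. A new loop in the wedge $IJ$ couples a spin 1 to each of $j_I$ and $j_J$. A \emph{move} $m:x\to y$ between types consists of a wedge and a choice of components $V_{j_I+\delta}\subset V_{j_I}\otimes V_1$ and $V_{j_J+\delta'}\subset V_{j_J}\otimes V_1$. Every move has a reverse $\bar m:y\to x$. Coupling the loops in the order of their creation gives
\begin{equation}\label{tree}
\ch_v=\bigoplus_w\ci_{x(w)} .
\end{equation}
The sum runs over \emph{words}, that is, finite sequences of consecutive moves starting at the type of the seed, and $x(w)$ is the final type. Words form a rooted tree, whose \emph{level} $\ell$ consists of the words of length $\ell$. We have omitted sequences passing through $x=0$. They decouple, because the inverse volume is defined to be zero there.

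Let $P^i:V_j\to V_{j+\delta}$ send a vector $\xi$ to the spin-$(j+\delta)$ component of $\xi\otimes\mathbf e_i$, where $\mathbf e_i$ is the Cartesian basis of $V_1$. Then
\begin{equation}\label{vector}
\|P^i\|\leq1,\qquad J^lP^i-P^iJ^l=i\eps_{lip}P^p,
\end{equation}
and $P^i=J^i/\sqrt{j(j+1)}$ for $\delta=0$. For a given wedge, unprimed symbols refer to $I$ and primed symbols to $J$. The first term of (\ref{classical}) is regularized by $h^{il}\Omega^{il}$, where $h$ is the spin-1 holonomy of the new loop and $\Omega^{il}=J^iJ'^l-J^lJ'^i$. We order the two factors symmetrically. Up to an overall constant, the result is the operator $a$ which maps the summand $w$ of (\ref{tree}) to the summands $wm$ by
\begin{equation}\label{am}
a_m=\tfrac12\big(P^iP'^l\,\Omega^{il}+\Omega^{il}\,P^iP'^l\big):\ \ci_x\to\ci_y .
\end{equation}

The second term of (\ref{classical}) is represented by the Regge curvature operator of \cite{AAL,AALM}. It preserves each summand and acts by
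\begin{equation}\label{b}
b_x=\kappa\sum_{I<J}|J_I\times J_J|\left(\arccos\frac{J_I\cdot J_J}{\sqrt{J_I^2J_J^2}}-\theta_0\right).
\end{equation}
Wedges containing a vanishing spin contribute zero. The constant $\kappa$ is proportional to $1+\gamma^2$. We allow any real $\kappa$, so Euclidean signature is covered as well. In \cite{AAL} one has $\theta_0=\pi-2\pi/\alpha$, where the number $\alpha$ of cells around a hinge is a free parameter. We take any $\theta_0\in(\pi/2,2\pi/3)$, for instance $\alpha=5$.

Finally $q$ is represented by
\begin{equation}\label{W}
W_x=\hat V^2+\varsigma|x|^{5/2},\qquad\varsigma>0,
\end{equation}
where $\hat V$ is the volume operator of \cite{AL}. It is a function of the $J_I$, and $\|\hat V^2\|\leq C|x|^3$. The term with $\varsigma$, which may be arbitrarily small, regularizes the inverse volume. On non-degenerate geometries its relative size is $|x|^{-1/2}$. Here and below, $C$ and $c$ are positive constants independent of the types.

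The constraint at $v$ is $H_v-\lambda$, where $\lambda$ is proportional to $\Lambda$ and
\begin{equation}\label{H}
H_v=W^{-1/2}(a+a^\dagger+b)W^{-1/2}=:A+A^\dagger+B .
\end{equation}
The usual constraint of density weight one is $W^{1/4}(H_v-\lambda)W^{1/4}$, so the two have the same solutions up to the invertible factor $W^{1/4}$. The constants may depend on the valence, which we suppress.

We have $\|a_m\|,\|b_x\|\leq C|x|^2$, and hence
\begin{equation}\label{decay}
\|A_m\|,\ \|B_x\|\leq C|x|^{-1/2}.
\end{equation}
At most $9\binom n2$ moves start at a given type. Thus $H_v$ is bounded and self-adjoint. Operators at different vertices commute, since they act on different factors of $\ch_\Gamma$.

\subsection{Properties of the elementary amplitudes}

By the Wigner-Eckart theorem $P^{i\dagger}$ is a multiple of the corresponding operator for the reverse step. Since $\sum_iP^iP^{i\dagger}=1$, taking traces shows that the multiple has squared modulus $(2j+2\delta+1)/(2j+1)$. The $\Omega^{il}$ are Hermitian, so (\ref{am}) gives
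\begin{equation}\label{reverse}
a_m^\dagger=\vartheta_m\sqrt{d_y/d_x}\;a_{\bar m},\qquad|\vartheta_m|=1 .
\end{equation}

Let $u=J\cdot J'$, and let $k$ be the total spin of the wedge, which $a_m$ preserves. The eigenvalues of $u$ lie between $-j_<(j_>+1)$ and $jj'$, where $j_<$ and $j_>$ are the smaller and the larger of $j,j'$.

We first consider the \emph{diagonal} move $\delta=\delta'=0$, which exists when $j,j'>0$. Its amplitude is
\begin{equation}\label{ZIJ}
Z_{IJ}=\frac{|J\times J'|^2}{\sqrt{J^2J'^2}},\qquad |J\times J'|^2=\tfrac12\Omega^{il}\Omega^{il}=J^2J'^2-u^2-u .
\end{equation}
The last expression is concave in $u$. At the two ends of the range it equals $j_<(j_>+1)(j_>-j_<+1)$ and $jj'(j+j')$. It follows that $Z_{IJ}\geq1/3$. We set $Z_{IJ}=0$ if a spin vanishes and define
\begin{equation}
Z_x=M^{-1/2}\sum_{I<J}Z_{IJ},\qquad M=\binom n2 .
\end{equation}
Every type has at least two non-zero spins, so $Z_x\geq c$.

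For the other moves, let $s=j+1,\,0,\,-j$ when $\delta=+1,\,0,\,-1$, so that $2s$ is the change of $J^2$. Define $s'$ in the same way. Commuting $J^2$ through $P$ by (\ref{vector}) gives
\begin{equation}
P\times J=i(1-s)P,\qquad J\times P=i(1+s)P .
\end{equation}
Moreover $P\cdot J=J\cdot P=0$ for $\delta\neq0$, and $u\,(P\cdot P')=(P\cdot P')(u-s-s')$. Expanding $(P\times J)\cdot(P'\times J')$ and $(J\times P)\cdot(J'\times P')$, we find for every non-diagonal move
\begin{align}
P^iP'^l\,\Omega^{il}&=-(P\cdot P')\big[u+(1-s)(1-s')\big],\nonumber\\
\Omega^{il}\,P^iP'^l&=-(P\cdot P')\big[u+1+ss'\big],\nonumber\\
a_m&=-(P\cdot P')\big[u+1+ss'-\tfrac12(s+s')\big].\label{explicit}
\end{align}
In particular $a_m=\Omega^{il}P^iP'^l+\frac12(s+s')P\cdot P'$, which also holds for diagonal moves. On $\ci_y$ we have $\Omega^{il}\Omega^{il}\leq C|y|^2Z_y$ by (\ref{ZIJ}). Together with $Z_y\geq c$ this yields
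\begin{equation}\label{relative}
\|Z_y^{-1/2}a_m\|\leq C|x| .
\end{equation}

Next we show that the moves which lower $|x|$ have no common kernel when some $j_I\geq1$. On the spin-$k$ component of a wedge, $P\cdot P'$ is a $6j$-symbol with one entry equal to 1. For $j\geq1$ and $j'>0$ its squared modulus is, up to positive factors \cite[Table 5]{Edmonds},
\begin{align*}
(\delta,\delta')=(-1,-1):&\quad(j+j'-k)(j+j'-k-1),\\
(\delta,\delta')=(-1,0):&\quad(j+j'-k)(k+j-j')(k+j'-j+1).
\end{align*}
For the first move the bracket in (\ref{explicit}) is at least 1. This move is therefore injective on all components with $k\leq j+j'-2$, of which there are none if $j'=\frac12$. For the second move, at $k=j+j'-1$, the bracket equals $(j-1)(j'-\frac12)+\frac12>0$. This move is therefore injective on that component.

Suppose that $\xi\in\ci_x$ is annihilated by both moves on every wedge containing $I$. Then $k=j_I+j_J$ on each of these wedges, so $J_I\cdot J_J\,\xi=j_Ij_J\,\xi$ for all $J\neq I$. Gauge invariance gives $\sum_{J\neq I}J_I\cdot J_J\,\xi=-j_I(j_I+1)\,\xi$. Hence $\xi=0$.

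Moves preserve each $2j_I$ modulo 2, so the types fall into finitely many \emph{classes}. Suppose that on one class we are given idempotents $e_x\in\mathrm{End}\,\ci_x$ such that
\begin{equation}\label{idem}
a_me_x=e_y^\dagger a_m\qquad\text{for every move }m:x\to y .
\end{equation}
We claim that they all equal the same number $t\in\{0,1\}$. We begin with the smallest types.

\begin{itemize}
\item If the class contains half-integer spins, its smallest type has only spins $0$ and $\frac12$. Its intertwiner space is irreducible under permutations of the spin-$\frac12$ factors. For two such factors $Z_{IJ}=(2-\pi_{IJ})/3$, where $\pi_{IJ}$ is their transposition. Thus $Z_x$ is central in the group algebra and acts as a positive number. Summing (\ref{idem}) over the diagonal moves gives $e_x=e_x^\dagger$. Then $e_x$ commutes with all transpositions and is a number.

\item If all spins are integers, the smallest types are the permutations of $(1,1,0,\dots,0)$. Their intertwiner spaces are one-dimensional. Two of them that share a non-zero entry are reached, with non-zero amplitudes, from the same permutation of $(2,1,1,0,\dots,0)$, which is also one-dimensional. So $e_x$ is the same number on all of them.
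\end{itemize}

Any other type has some $j_I\geq1$, and none of its lowering moves ends at $x=0$. By induction on $|x|$, (\ref{idem}) gives $a_m(e_x-t)=0$ for all lowering moves, and therefore $e_x=t$. We have established the following.

\begin{Lemma}\label{lem:amp}
The amplitudes satisfy (\ref{reverse}) and (\ref{relative}), and $Z_x\geq c>0$. In particular $A$ is injective. A family of idempotents obeying (\ref{idem}) on a class is identically $0$ or identically $1$.
\end{Lemma}

\section{The spectrum of the Hamiltonian constraint}\label{sec:spec}

In this section we fix a vertex and a class. For families $X=(X_x)$ with $X_x\in\mathrm{End}\,\ci_x$ we write
\begin{equation}
\langle Y,X\rangle=\sum_xd_x\tr(Y_x^\dagger X_x),\qquad\|X\|_2^2=\langle X,X\rangle,\qquad S[X]_x=\sum_{m:x\to y}a_m^\dagger X_ya_m .
\end{equation}
Products of families are taken type by type.

\subsection{The recursion relation and a uniform bound}

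For $\im z>0$, let $G_x(z)$ be the root block of $(H_v-z)^{-1}$ on the tree with root type $x$. Then $\im G_x>0$. Removing the root leaves one tree of root type $y$ for each move $x\to y$. The Schur complement formula therefore gives $G_x^{-1}=B_x-z-\sum_mA_m^\dagger G_yA_m$. In terms of $g=W^{-1/2}GW^{-1/2}$ this is
\begin{equation}\label{dyson}
g^{-1}=b-zW-S[g].
\end{equation}
Following \cite{AEK}, put $T=(\im g)^{-1/2}(\re g)(\im g)^{-1/2}$ and write
\begin{equation}
g=Q^\dagger UQ,\qquad Q=(1+T^2)^{1/4}(\im g)^{1/2},\qquad U=(T+i)(1+T^2)^{-1/2}.
\end{equation}

\begin{Definition}
Let $\im z\geq0$. A \textbf{solution} at $z$ is a family of invertible $Q_x$ and unitary $U_x$, with $\mu_x:=\im U_x\geq0$, such that $g=Q^\dagger UQ$ satisfies (\ref{dyson}). It is \textbf{positive} if every $\mu_x$ is positive definite, and \textbf{real} if every $\mu_x$ vanishes.
\end{Definition}

Given two solutions $(Q,U)$ and $(Q',U')$, set $r_m=Q_ya_mQ_x^\dagger$ and $\zeta=QZQ^\dagger$, and define $r'_m$ and $\zeta'$ likewise. Put
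\begin{equation}
F[X]_x=\big(Q\,S[Q^\dagger XQ']\,Q'^\dagger\big)_x=\sum_{m:x\to y}r_m^\dagger X_yr'_m,\qquad F_0[X]=\zeta X\zeta' .
\end{equation}
By (\ref{reverse}), $F$ is symmetric on finitely supported families. The operator $F_0$ is symmetric and positive definite. When the two solutions coincide, (\ref{dyson}) reads $U^\dagger+F[U]=Q(b-zW)Q^\dagger$, and its imaginary part is
\begin{equation}\label{ward}
\sum_{m:x\to y}r_m^\dagger\mu_yr_m=\mu_x-(\im z)\,Q_xW_xQ_x^\dagger\leq\mu_x .
\end{equation}

The contribution of the diagonal moves to $S$ can be rearranged as
\begin{equation}\label{split}
\sum_{I<J}Z_{IJ}XZ_{IJ}=ZXZ+\sum_{I<J}\big(Z_{IJ}-M^{-1/2}Z\big)X\big(Z_{IJ}-M^{-1/2}Z\big).
\end{equation}
Hence both $F$ and $F-2F_0$ have the form $\sum\pm r^\dagger X_yr'$, with coefficients $r$ and $r'$ that still obey (\ref{ward}).

Suppose that both solutions are positive. By (\ref{ward}), the column with entries $\mu_y^{1/2}r\mu_x^{-1/2}$ is a contraction, and so is its primed counterpart. Therefore $F$ and $F-2F_0$ are contractions for the norm $\sup_x\|\mu_x^{-1/2}X_x\mu_x'^{-1/2}\|$. Their compressions to any finite set of types thus have spectral radius at most one. These compressions are symmetric, so their spectra lie in $[-1,1]$. As quadratic forms,
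\begin{equation}\label{F}
-1+2F_0\leq F\leq1 .
\end{equation}
We apply the upper bound to $X+Y$ and the lower bound to $X-Y$, and subtract. This gives
\begin{equation}\label{key}
\re\langle Y,F[X]\rangle\leq\tfrac12\big(\|X\|_2^2+\|Y\|_2^2\big)-\tfrac12\langle X-Y,F_0[X-Y]\rangle .
\end{equation}

For coinciding solutions, (\ref{F}) implies $F_0\leq1$, and hence $\|\zeta_x\|\leq1$. Combining this with (\ref{relative}) and the identity $Q^{-1}=g^{-1}Q^\dagger U$, we obtain
\begin{equation}\label{bounds}
\|Q_xZ_x^{1/2}\|\leq1,\qquad\|S[g]_x\|\leq C|x|^2,\qquad\|Q_x^{-1}\|\leq C\big(|x|^2+|z||x|^3\big)\|Q_x\| .
\end{equation}

In particular $G_x(z)$ is bounded on the whole upper half-plane, so vectors at the root have absolutely continuous spectral measures. The singular subspace of $H_v$ is therefore orthogonal to level $0$. Suppose that it is orthogonal to all levels below $\ell$. Being invariant, it then lies in the singular subspace of the compression of $H_v$ to the levels $\geq\ell$. This compression is a direct sum of trees whose roots make up level $\ell$. So the singular subspace is orthogonal to level $\ell$ too, and by induction it vanishes.

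\begin{Theorem}\label{thm:ac}
The spectrum of $H_v$ on $\ch_v$ is purely absolutely continuous.
\end{Theorem}

\subsection{Boundary values on the real axis}

Let $z_p\to\lambda\in\mathbb R$ with $\im z_p>0$. By (\ref{bounds}) and a diagonal argument, there is a subsequence along which all $Q_x$, $Q_x^{-1}$ and $U_x$ converge. We call the limit a \emph{boundary solution} at $\lambda$. It satisfies (\ref{bounds}). Paired with itself, it also satisfies (\ref{key}) for finitely supported families.

Let $p_x$ be the orthogonal projector onto $\ker\mu_x$. By (\ref{ward}), each $r_m$ maps $\ker\mu_x$ into $\ker\mu_y$. By (\ref{reverse}), $r_m^\dagger$ is a multiple of $r_{\bar m}$, so it maps $\ker\mu_y$ into $\ker\mu_x$. Thus $r_mp_x=p_yr_m$. The idempotents $e_x=Q_x^\dagger p_x(Q_x^\dagger)^{-1}$ then satisfy (\ref{idem}), and Lemma \ref{lem:amp} gives the following alternative.

\begin{Lemma}\label{lem:alt}
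Every boundary solution is either positive or real.
\end{Lemma}

\subsection{Positivity for small cosmological constant}

We now exclude real boundary solutions at $\lambda=0$. We do so by testing (\ref{key}) at large spins, near a geometry on which the curvature term vanishes.

The classical counterpart of an intertwiner is a closed polygon, that is, a set of vectors $\xi_I\in\mathbb R^3$ with $\sum_I\xi_I=0$. The counterpart of (\ref{b}) is $\beta(\xi)=\kappa\sum_{I<J}|\xi_I\times\xi_J|(\theta_{IJ}-\theta_0)$, where $\theta_{IJ}$ is the angle between $\xi_I$ and $\xi_J$. For $0<\varphi<\pi/2$ and $\tau>0$ consider the planar trapezoid
\begin{equation}
\xi_1=(\tau+2\cos\varphi,0),\qquad\xi_{2,3}=(-\cos\varphi,\pm\sin\varphi),\qquad\xi_4=(-\tau,0).
\end{equation}
Adding the contributions of the six pairs gives
\begin{equation}
\beta=2\kappa\sin\varphi\,\big[(2\pi-3\theta_0)\cos\varphi-(2\theta_0-\pi)\tau\big].
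\end{equation}
This vanishes for $\tau=\cos\varphi\,(2\pi-3\theta_0)/(2\theta_0-\pi)$, which is positive by our choice of $\theta_0$. For $n>4$ we split $\xi_4$ into $n-3$ equal parallel vectors, which does not change $\beta$.

Choose $\varphi$ so close to $\pi/2$ that $\tau+\cos\varphi<1$. Then no signed sum $\sum_I\pm l_I$ of the lengths $l_I=|\xi_I|$ vanishes. Let $O\subset(0,\infty)^n$ be a compact neighbourhood of $l=(l_I)$ on which this remains true. No closed polygon with lengths in $O$ is collinear.

Let $\chi$ be a continuous real function supported in the interior of $O$, with $\chi(l)=1$. Let $\psi$ be a continuous real function supported in $[-\nu,\nu]$, with $\psi(0)=1$. For a large scale $\rho$ we define the finitely supported Hermitian family
\begin{equation}
\phi_x=\chi(x/\rho)\,\psi(b_x/\rho^2).
\end{equation}
We need three facts about the limit $\rho\to\infty$ at fixed $\nu$.

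\begin{enumerate}
\item \emph{For large $\rho$ and $x\in\rho O$ one has $Z_x\geq c\rho^2$.} The operators $J^i_I/\rho$ are bounded and have commutators of order $1/\rho$. For any sequence of unit intertwiners with $\rho\to\infty$, the expectation values of their polynomials therefore converge, along a subsequence, to the moments of a probability measure. This measure is supported on closed polygons with lengths in $O$. On that compact set $\sum|\xi_I\times\xi_J|^2$ has a positive minimum. The claim follows from (\ref{ZIJ}).

\item \emph{One has $\sup_m\|\phi_ya_m-a_m\phi_x\|=o(\rho^2)$.} By the Weierstrass theorem, on any region $|x|\leq C\rho$ and for large $\rho$, the family $\phi$ is approximated in norm to any desired accuracy by a fixed polynomial in the $J_I\cdot J_J/\rho^2$, including $I=J$. By (\ref{vector}), the commutator of such a polynomial with $a_m$ is $O(\rho)$.

\item \emph{One has $\|\phi\|_2^2\geq c_\nu\rho^{3n-3}$ and $\sum_{x\in\rho O}d_x\dim\ci_x\leq C\rho^{3n-3}$.} The second bound is a direct count. For the first, the Peter-Weyl theorem identifies $\sum_xd_x\tr$, taken over all classes and $x=0$, with the trace on $L^2(SU(2)^n/SU(2))$. The cotangent spaces of this manifold are the space of closed polygons. The $J_I\cdot J_J$ are differential operators with principal symbols $\xi_I\cdot\xi_J$, and $\sum_IJ_I^2$ is the Laplacian.

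We use the semiclassical Weyl law \cite[Ch.~14]{Zworski}. On a closed Riemannian manifold of dimension $D$, let $L$ be a semiclassical differential operator with parameter $1/\rho$ and principal symbol $L_0$. Then, for $\chi_0\in C_c^\infty(\mathbb R)$,
\[
(2\pi/\rho)^D\,\mathrm{Tr}\big[\chi_0(-\Delta/\rho^2)L\big]\to\int\chi_0(|\xi|^2)L_0 ,
\]
with the integral taken over the cotangent bundle. By the polynomial approximation above, $\rho^{3-3n}\,\mathrm{Tr}\,\phi^2$ tends to a positive multiple of $\int\chi^2\psi(\beta)^2\rmd\xi$. This is positive because the integrand equals 1 at the trapezoid.

The classes are the isotypic components for the free action of $\{\pm1\}^n/\{\pm1\}$ on the manifold. The kernel of $\chi_0(-\Delta/\rho^2)L$ is $O(\rho^{-\infty})$ away from the diagonal, so non-trivial group elements do not contribute to the limit. Each class therefore receives the same share of it.
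\end{enumerate}

Suppose now that $(Q,U)$ is a real boundary solution at $\lambda=0$, so that $U=U^\dagger$. By (\ref{bounds}) and fact 1, for $x\in\rho O$,
\begin{equation}\label{scales}
\|Q_x\|\leq C/\rho,\qquad\|Q_x^{-1}\|\leq C\rho,\qquad\zeta_x\geq c_1>0,
\end{equation}
with constants independent of $\nu$ and $\rho$. Put
\begin{equation}
\Phi=Q\phi Q^{-1},\qquad X=U\Phi,\qquad Y=-U\Phi^\dagger .
\end{equation}
Then $\|X\|_2=\|Y\|_2=\|\Phi\|_2$. Since $\langle\Phi^\dagger,\Phi\rangle=\|\phi\|_2^2$, we also have
\begin{equation}\label{apart}
\|\phi\|_2\leq\|\Phi\|_2,\qquad\|X-Y\|_2^2=\|\Phi+\Phi^\dagger\|_2^2\geq2\|\Phi\|_2^2 .
\end{equation}
Thus (\ref{key}) and (\ref{scales}) give
\begin{equation}\label{upper}
\re\langle Y,F[X]\rangle\leq(1-c_1^2)\|\Phi\|_2^2 .
\end{equation}

On the other hand $F[X]=Q\,S[g\phi]\,Q^\dagger$. We have $S[g]=b-g^{-1}$ by (\ref{dyson}), and $-Qg^{-1}\phi Q^\dagger=Y$. Hence
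\begin{equation}
(F[X]-Y)_x=Q_xb_x\phi_xQ_x^\dagger+\sum_{m:x\to y}Q_xa_m^\dagger g_y(\phi_ya_m-a_m\phi_x)Q_x^\dagger .
\end{equation}
The first term has $\|\cdot\|_2$-norm at most $C\nu\|\phi\|_2$, by (\ref{scales}) and the support of $\psi$. On the support of $\phi$, the second term has operator norm $o(1)$, by (\ref{scales}) and fact 2. By fact 3 its $\|\cdot\|_2$-norm there is $o(\|\phi\|_2)$. Pairing with $Y$ and using (\ref{apart}), we get
\begin{equation}
\re\langle Y,F[X]\rangle\geq\big(1-C\nu-o(1)\big)\|\Phi\|_2^2 .
\end{equation}
For $\nu$ small and then $\rho$ large, this contradicts (\ref{upper}). So there is no real boundary solution at $0$.

The conclusion extends to a neighbourhood of $0$. Otherwise there would be real boundary solutions at points $\lambda_p\to0$. For a fixed type $x$ we could then choose $z_p\to0$ in the upper half-plane with $\mu_x(z_p)\to0$. A subsequence would give a boundary solution at $0$ with $\mu_x=0$, which is real by Lemma \ref{lem:alt}. Since there are finitely many classes, we have proved:

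\begin{Theorem}\label{thm:pos}
There is $\lambda_0>0$ such that every boundary solution at $|\lambda|<\lambda_0$, in every class, is positive. In particular the spectrum of $H_v$ contains $(-\lambda_0,\lambda_0)$, whatever the spins of the seed.
\end{Theorem}

\subsection{Uniqueness of the boundary value}

Let $g$ and $g'$ come from two boundary solutions at the same $\lambda$, with $0<|\lambda|<\lambda_0$. By (\ref{W}), (\ref{dyson}) and (\ref{bounds}),
\begin{equation}
G_x^{-1}=-\lambda+O(|x|^{-1/2}).
\end{equation}
Hence $G_x$ is bounded uniformly in $x$, and so is $G'_x$. Subtracting the two recursion relations gives $G_x-G'_x=G_x\sum_mA_m^\dagger(G_y-G'_y)A_mG'_x$. With (\ref{decay}) this implies
\begin{equation}
\|G_x-G'_x\|\leq\frac C{|x|}\max_{m:x\to y}\|G_y-G'_y\| .
\end{equation}
A move changes $|x|$ by at most 2. By iteration, $G_x-G'_x$ therefore decays faster than any power of $|x|$. The quantities $d_x$, $\dim\ci_x$, $\|Q_x^{-1}\|$ and $\|Q_x'^{-1}\|$ grow at most polynomially. So
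\begin{equation}
X=(Q^\dagger)^{-1}(g-g')Q'^{-1}
\end{equation}
has finite norm $\|X\|_2$.

From (\ref{dyson}) we have $S[g-g']=g^{-1}(g-g')g'^{-1}$. This says that $F[X]=Y$, where $Y=U^\dagger XU'^\dagger$. Both solutions are positive, so (\ref{key}) holds, and it extends by continuity to all families of finite norm. Since $\|Y\|_2=\|X\|_2$, it forces $\langle X-Y,F_0[X-Y]\rangle=0$. Thus $X=Y$, or
\begin{equation}
U_xX_x=X_xU_x'^\dagger .
\end{equation}
The spectrum of $U_x$ lies in the open upper half-plane and that of $U_x'^\dagger$ in the open lower half-plane. Hence $X_x=0$ and $g=g'$. All limit points of $G_x(z)$ at $\lambda$ therefore agree.

\begin{Theorem}\label{thm:unique}
Each $G_x(z)$ extends continuously from the upper half-plane to the real points $0<|\lambda|<\lambda_0$.
\end{Theorem}

\section{The spin-foam sum and refined algebraic quantization}\label{sec:RAQ}

\subsection{The sum over histories}

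Let $\Fd_v\subset\ch_v$ consist of the vectors supported on finitely many words, and let $\Fd=\bigotimes_v\Fd_v$ be the algebraic tensor product. This is the finite linear span of the spin networks, and every $H_v$ preserves it. An anti-linear map $\eta:\Fd\to\Fd^\star$ into the algebraic dual is a \emph{rigging map} if it has three properties \cite{RAQ,Han}.

\begin{enumerate}
\item It solves the constraints: $\eta(f)[(H_v-\lambda)f']=0$ for all $v$.
\item The form $\eta(f)[f']$ is Hermitian and positive semi-definite.
\item One has $\eta(\hat Of)[f']=\eta(f)[\hat O^\dagger f']$ whenever $\hat O$ and $\hat O^\dagger$ preserve $\Fd$ and commute with all $H_v$.
\end{enumerate}
The physical inner product is then $\langle\eta(f')|\eta(f)\rangle_{Phys}=\eta(f)[f']$.

A history at the vertex $v$ is a walk $\sigma_v=(w_0,\dots,w_p)$ on the tree of words. Each step creates or removes one loop. As in \cite{RR,ACH,KL}, its amplitude is the corresponding term of the Dyson series of $e^{-iN(H_v-\lambda)}$:
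\begin{equation}\label{amplitude}
\ca_{\sigma_v}(N)=(-iN)^p\int\rmd^pt\;e^{-iNt_p(B-\lambda)}H_{w_pw_{p-1}}\cdots H_{w_1w_0}\,e^{-iNt_0(B-\lambda)} .
\end{equation}
The integral runs over $t_0,\dots,t_p\geq0$ with sum 1, and each block $H_{w'w}$ is some $A_m$ or $A_m^\dagger$.

A foam $\sigma$ is a choice of one history at each vertex of $\Gamma$, and $\ca_\sigma(N)=\bigotimes_v\ca_{\sigma_v}(N_v)$. Its two-complex is swept out by the edges and loops. Its vertices carry the amplitudes $A_m$ or $A_m^\dagger$, and intertwiners are summed along its edges. The variable $N_v$ corresponds to the lapse times the spatial volume. The factors $W^{-1/2}$ in $A_m$ are the analogue of the local volume factors in the measure of \cite{EHT,Han}.

The norm of (\ref{amplitude}) is at most $(C|N|)^p/p!$, and at most $(9M+1)^p$ walks of length $p$ start at a given word. For $f,f'\in\Fd$ we therefore have
\begin{equation}\label{absolute}
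\sum_\sigma\big|\langle f|\ca_\sigma(N)|f'\rangle\big|\leq C_{f,f'}\,e^{C\sum_v|N_v|},
\end{equation}
and the sum without absolute values equals $\langle f|e^{-i\sum_vN_v(H_v-\lambda)}|f'\rangle$. The constraints generate an Abelian group with Haar measure $\prod_v\rmd N_v$. Carrying out the lapse integrals in (\ref{main}) gives
\begin{equation}\label{poisson}
\cz_\eps(f,f')=\Big\langle f\Big|\prod_v\frac1\pi\im\,(H_v-\lambda-i\eps)^{-1}\Big|f'\Big\rangle .
\end{equation}

\subsection{The lapse integral as a rigging map}

Let $|\lambda|<\lambda_0$, where $\lambda_0$ is the smallest of the values attached to the vertices of $\Gamma$. Since (\ref{poisson}) factorizes on product states, we first treat one vertex.

Let $\Fd_\ell$ be the finite-dimensional span of the levels $\leq\ell$, and let $H_\ell$ be the compression of $H_v$ to it. By the Schur complement formula, the compression of $(H_v-z)^{-1}$ to $\Fd_\ell$ is the inverse of
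\begin{equation}
K_\ell(z)=H_\ell-z-\Sigma_\ell(z).
\end{equation}
Here $\Sigma_\ell$ acts as $W^{-1/2}S[g]W^{-1/2}$ on level $\ell$ and as zero on lower levels.

Let $z$ tend to $\lambda$ along a sequence defining a boundary solution. Then $K_\ell(z)$ converges to a matrix $K_\ell$. By (\ref{split}) and Theorem \ref{thm:pos} we have $S[\im g]\geq Z(\im g)Z>0$. So $\im\Sigma_\ell$ is positive definite on level $\ell$.

We show that $K_\ell$ is invertible. If $K_\ell\Psi=0$, then $\langle\Psi|\im\Sigma_\ell|\Psi\rangle=0$, so $\Psi$ vanishes on level $\ell$. For such vectors $K_\ell\Psi=(H_v-\lambda)\Psi$. Thus $\Psi$ would be an eigenvector of $H_v$, and it vanishes by Theorem \ref{thm:ac}.

Consequently (\ref{poisson}) converges along the sequence. For $f\in\Fd_\ell$ the limit is
\begin{equation}\label{flux}
\eta_v(f)[f]=\frac1\pi\im\langle f|K_\ell^{-1}|f\rangle=\frac1\pi\langle\Psi|\im\Sigma_\ell|\Psi\rangle,\qquad\Psi=K_\ell^{-1}f .
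\end{equation}
This is non-negative. If it vanishes, then $\Psi$ vanishes on level $\ell$, and so $f=(H_v-\lambda)\Psi$. Conversely, let $f=(H_v-\lambda)\Psi$ with $\Psi\in\Fd_v$, and choose $\ell$ with $\Psi\in\Fd_{\ell-1}$. Then $K_\ell\Psi=f$, and (\ref{flux}) vanishes. The null space of $\eta_v$ is therefore exactly $(H_v-\lambda)\Fd_v$.

For the whole graph we pass to a subsequence common to all vertices. By Theorem \ref{thm:unique} no subsequence is needed when $\lambda\neq0$. The limit is $\eta=\bigotimes_v\eta_v$. A tensor product of positive definite forms is positive definite, so the null space of $\eta$ is
\begin{equation}\label{null}
\Fn=\sum_v(H_v-\lambda)\Fd .
\end{equation}
This proves properties 1 and 2 of a rigging map.

For property 3, the identity $\langle\hat Of|\mathsf p|f'\rangle=\langle f|\mathsf p|\hat O^\dagger f'\rangle$ holds for every polynomial $\mathsf p$ in the $H_v$. These operators are bounded, so it extends to continuous functions of them. Hence $\cz_\eps(\hat Of,f')=\cz_\eps(f,\hat O^\dagger f')$, and this passes to the limit.

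Three consequences of (\ref{null}) describe the size of the physical Hilbert space.

\begin{itemize}
\item Since $A$ is injective, a non-zero vector in $(H_v-\lambda)\Fd_v$ has a component above level $0$. So no non-zero state without special loops is null. Any such state can serve as the reference vector $\omega$ in (\ref{main}), with $\eta_\omega=\eta/\eta(\omega)[\omega]$.

\item The null vectors in $\Fd_\ell$ form the subspace $(H_v-\lambda)\Fd_{\ell-1}$. The rank of $\eta_v$ on $\Fd_\ell$ thus equals the dimension of level $\ell$, which is unbounded in $\ell$.

\item Any solution of the constraints in $\Fd^\star$ descends to $\Fd/\Fn$, where the inner product is positive definite. On each finite-dimensional subspace it is therefore represented by some $\eta(f)$.
\end{itemize}

Finally, let $\lambda\neq0$. Theorem \ref{thm:unique} and the invertibility of $K_\ell$ show that the spectral measures of vectors in $\Fd_v$ have continuous densities near $\lambda$. The cutoff $e^{-\eps N_v^2}$ then gives the same limit as $e^{-\eps|N_v|}$. With this cutoff, (\ref{absolute}) allows the lapse integrals to be done foam by foam.

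We collect these results in the main theorem.

\begin{Theorem}\label{thm:main}
Let $\Gamma$ be a seed, and let the constraints be given by (\ref{H}) with any $\kappa\in\mathbb R$, $\theta_0\in(\pi/2,2\pi/3)$ and $\varsigma>0$. There is $\lambda_0>0$, independent of the spins on $\Gamma$, such that the following holds for $|\lambda|<\lambda_0$.
\begin{enumerate}
\item The sum over foams in (\ref{main}) converges absolutely for every lapse. For all $f,f'\in\Fd$, the integral $\cz_\eps(f,f')$ remains bounded as $\eps\to0$.
\item If $\lambda\neq0$, the limit $\eta(f)[f']=\lim_{\eps\to0}\cz_\eps(f,f')$ exists for all $f,f'\in\Fd$. If $\lambda=0$, every sequence $\eps\to0$ has a subsequence along which it exists for all $f,f'\in\Fd$.
\item Every such limit is a rigging map, and its null space is $\sum_v(H_v-\lambda)\Fd$.
\item The physical Hilbert space is infinite-dimensional, and every spin network without special loops has positive physical norm. Every solution of the constraints in $\Fd^\star$ agrees with some $\eta(f)$ on any prescribed finite-dimensional subspace of $\Fd$.
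\end{enumerate}
\end{Theorem}

\section{Conclusion and discussion}\label{sec:concl}

We have given a path integral for four-dimensional Lorentzian LQG without matter which is provably a rigging map. For the operator (\ref{H}), the finiteness and self-adjointness assumed in \cite{Han} are theorems, the reference fields and the small-coupling approximation are unnecessary, and the null space is known. Theorems \ref{thm:ac} and \ref{thm:pos} also answer, for this operator, the question in \cite{KL} of whether the vacuum constraint has continuous spectrum at zero.

We close with some remarks on the meaning and the limits of Theorem \ref{thm:main}.

\begin{itemize}
\item The diagonal moves take over the role of the scalar clocks in \cite{Han}. Let $\mathsf r$ insert the diagonal move of the wedge $IJ$ at the beginning of a word, and let $\mathsf T=(\mathsf r-\mathsf r^\dagger)/2i$. Then $i[a+a^\dagger+b,\mathsf T]$ equals $Z_{IJ}$ at the root and vanishes elsewhere. The gravitational field thus contains a quantity that grows monotonically under the constraint.

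\item Our path integral is a sum over spin-network histories. We have not shown that it equals the continuum Holst or Plebanski-Holst integral of \cite{Han}, which remains formal, or any spin-foam model built from simplicity constraints. No gauge condition appears in (\ref{main}), but the $SU(2)$ variables presuppose the time gauge classically.

\item The theorem concerns one family of regularizations, and it does not cover the operators of \cite{AALM,ALM} verbatim. The proof uses spin-1 loops, which is a standard freedom \cite{GR}, together with the ordering (\ref{am}), the counting of tangency orders per vertex, the stated range of $\theta_0$, and the regularized volume (\ref{W}). It applies to the sectors generated by seeds.

\item The number $\lambda_0$ comes from a compactness argument and is not estimated. At $\lambda=0$ we have not proved that different subsequences give the same inner product, although they give the same null space.

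\item The constraints act independently at different vertices, as do those of \cite{LS,AALM,ALM}, and the inner product factorizes accordingly. Our results do not decide whether such constraints reproduce the hypersurface deformation algebra off shell, or whether they have the correct semiclassical limit. Formula (\ref{flux}) reduces each physical inner product to a finite matrix inversion once the boundary value of (\ref{dyson}) is known, which may help in studying the second question.
\end{itemize}

\end{document}
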